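# Instanton Strings Ending on Monopole Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Six-dimensional super Yang–Mills theory on its Coulomb branch has long been expected to contain smooth solutions in which an instanton string ends on a monopole membrane. We prove that it does. For $SU(N)$ with maximal symmetry breaking, every generically transverse pair of polynomial flags on $\mathbb C^2$ determines a unique smooth solution of the BPS equations with prescribed long-range fields. For $SU(2)$ and non-degenerate data we determine the solution in every direction at infinity. The membrane follows the logarithmic BIon profile, while each spike turns into a single instanton whose size we compute. For one string on a planar membrane, the squared size at distance $|t|$ is asymptotically proportional to $|t|e^{-M_W|t|}$.

## 0. Introduction

Tie a thread to a rubber sheet and pull. The sheet bends into a logarithm. The same thing happens when a string pulls on a membrane, and the resulting spike is called a BIon [2,3].

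In Section 2.7.4 of his lectures [1], Tong uses such a spike to argue that monopole membranes are D-branes for instanton strings. He writes down the first order equations that the bulk fields must obey and asks for a solution. Townsend [4], reporting work with Gauntlett and Tong, had predicted that a non-singular solution exists. The worldvolume theory cannot settle the matter, because the spike soon becomes thinner than the monopole of which it is made.

The closest constructions that I know are the following. The sigma-model analogue was solved in [5]. Nitta [6] obtained instanton strings ending on monopole sheets by passing to the Higgs phase and working in the effective theory of a vortex. Li [7] built a Hermitian Yang–Mills connection on $\mathbb C^3$, with a point singularity, which resembles a family of instantons along a line. Badran [8] constructs Yang–Mills–Higgs fields that concentrate on non-degenerate minimal submanifolds in the large mass limit. None of these gives the solution sought in [1,4].

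Here we construct that solution, along with ones having any number of strings on curved membranes. The starting point is the description of monopoles by rational maps, due to Donaldson, Hurtubise and Jarvis [9–11], and the standard method of solving on larger and larger balls [12,13]. The obstacle is that the curvature grows exponentially along the string. We get around it by comparing with several crude models at once, patching together the distances to the models. This gives an estimate on averages which does not need to resolve the core of either soliton. The cores are recovered afterwards.

Section 1 states the results, Sections 2 and 3 prove them, and Section 4 gives examples. The solutions are not obtained in closed form, and I do not claim that they exhaust all solutions of the equations.

## 1. The Basics

### 1.1 The Equations

We use Hermitian fields with $\mathcal D_\mu=\partial_\mu-iA_\mu$. The equations of [1] on $\mathbb R^5$ are

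$$
\begin{gathered}
F_{23}+F_{45}=\mathcal D_1\phi,\qquad F_{35}=F_{24},\qquad F_{34}=-F_{25},\\
F_{31}=\mathcal D_2\phi,\quad F_{12}=\mathcal D_3\phi,\quad F_{51}=\mathcal D_4\phi,\quad F_{14}=\mathcal D_5\phi .
\end{gathered}\tag{1}
$$

Set $t=x^1$, $w=x^2+ix^3$, $z=x^4+ix^5$ and $\zeta=(z,w)$. All but the first equation say that $\mathcal D_1-\phi$, $\mathcal D_{\bar z}$ and $\mathcal D_{\bar w}$ commute. We solve them by taking these operators to be $g\partial_tg^{-1}$, $g\partial_{\bar z}g^{-1}$ and $g\partial_{\bar w}g^{-1}$, with $g(x)\in SL(N,\mathbb C)$.

The fields are then determined, up to gauge, by the metric $H=g^\dagger g$. In particular $g^{-1}\phi g=\frac12H^{-1}\partial_tH$. The remaining equation is

$$
K(H):=\partial_t(H^{-1}\partial_tH)+4\partial_{\bar z}(H^{-1}\partial_zH)+4\partial_{\bar w}(H^{-1}\partial_wH)=0. \tag{2}
$$

With a third complex coordinate $\tau=t+ix^6$, this is the Hermitian Yang–Mills equation on $\mathbb C^3$ for a metric independent of $x^6$. Its solutions therefore obey the second order field equations too.

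All our metrics have determinant one. We write $|s|_H^2=s^\dagger Hs$, and use the same notation on exterior powers.

### 1.2 Boundary Conditions

Fix the vacuum $\mathrm{diag}(\phi_1,\dots,\phi_N)$, traceless and with $\phi_a<\phi_{a+1}$. For $1\le a\le N-1$ put

$$
m_a=-(\phi_1+\dots+\phi_a),\qquad \mu_a=\phi_{a+1}-\phi_a .
$$

By *scattering data* we mean polynomial maps $s_a^+:\mathbb C^2\to\Lambda^a\mathbb C^N$ and $s_a^-:\mathbb C^2\to\Lambda^{N-a}\mathbb C^N$ with three properties:

- Each has finitely many zeros.
- Away from these zeros they are the Plücker vectors of two flags, $V_1^+\subset\dots\subset V_{N-1}^+$ and $V_1^-\supset\dots\supset V_{N-1}^-$.
- None of the polynomials $q_a=s_a^+\wedge s_a^-$ vanishes identically.

The flags are to describe the solutions of $(\mathcal D_1-\phi)\psi=0$, ordered by their growth as $t\to\pm\infty$. One should picture membranes over the curves $q_a=0$ and strings over the zeros of $s_a^\pm$.

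Let $n_a=\deg q_a$. Factor the top degree part of $q_a$ as $c_a\prod_{j=1}^{n_a}\ell_{aj}$, where the $\ell_{aj}$ are linear forms of unit norm. Define

$$
r_{aj}=\sqrt{t^2+|\ell_{aj}|^2},\qquad b_a^\pm=\mp2m_at+\log|c_a|+\sum_j\log(r_{aj}\pm t).
$$

These are the potentials of abelian Dirac membranes on the planes $r_{aj}=0$. Writing $\mathrm{av}_{B_R}$ for the average over the ball of radius $R$ in $\mathbb R^5$, our boundary condition is

$$
\lim_{R\to\infty}\mathrm{av}_{B_R}\Big|\log|s_a^\pm|_H^2-b_a^\pm\Big|=0\qquad\text{for all }a\text{ and both signs}. \tag{3}
$$

**Theorem 1.** *For any scattering data there is exactly one smooth metric $H$ on $\mathbb R^5$ satisfying (2) and (3). At every point, the sum of the $a$ smallest eigenvalues of $\phi$ is at least $\phi_1+\dots+\phi_a$. In particular, $\phi$ is bounded. Moreover,*

$$
\lim_{R\to\infty}\frac1{\pi R^2}\int_{B_R}2\,\mathrm{Tr}(\mathcal D_i\phi)^2=4\pi\sum_an_a\mu_a. \tag{4}
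$$

Divided by the squared gauge coupling, the right-hand side is the mass of a monopole of charge $(n_1,\dots,n_{N-1})$.

### 1.3 An Example: $SU(2)$

Take the vacuum $\mathrm{diag}(-v,v)$, so that $M_W=2v$, and drop the index $a$. Let $\mathcal C=\{q=0\}$ be a smooth curve of degree $k\geq1$ with $k$ distinct asymptotic directions. Normalize the top degree part of $q$ to be $\prod_j\ell_j$. Let $f\not\equiv0$ be a rational function on $\mathcal C$ whose zeros and poles in $\mathbb C^2$ are simple. The associated BIon is the surface

$$
\Sigma=\{(t,\zeta):\ \zeta\in\mathcal C,\ \ 2vt=\log|f(\zeta)|\}.
$$

To turn this into scattering data, consider the module of pairs of polynomials $(p_1,p_2)$ with $p_1+p_2f=0$ on $\mathcal C$. Near a point where $f$ is regular, with local extension $\tilde f$, it has the basis $(q,0)$, $(-\tilde f,1)$. There is a similar basis where $1/f$ is regular. The module is thus projective, and finitely generated projective modules over $\mathbb C[z,w]$ are free [14].

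Arrange a basis as the columns of a matrix $\Theta$ with $\det\Theta=q$, and let $s^+,s^-$ be the columns of $q\Theta^{-1}$. In a local unimodular frame, $s^+=(1,0)$ and $s^-=(\tilde f,q)$, with the analogous form at a pole. Hence

$$
s^+\wedge s^-=q,\qquad s^-=fs^+\ \text{ on }\mathcal C .
$$

The vector $s^-$ vanishes exactly at the zeros of $f$, and $s^+$ exactly at its poles. At such a point, the Jacobian determinant of the vanishing vector has non-zero modulus

$$
J=|dq|\,|df|\quad\text{(zero)},\qquad J=|dq|\,|d(1/f)|\quad\text{(pole)}.
$$

Here $|dq|^2=|q_z|^2+|q_w|^2$, and $f$ is differentiated along a unit tangent to $\mathcal C$.

**Theorem 2.** *The solution with these data has the following limits, smoothly on compact sets after gauge transformations.*

1. *Viewed from points of $\Sigma$ with $\zeta\to\infty$ along one end of $\mathcal C$, it converges to a flat membrane. The cross-section is the Prasad–Sommerfield monopole centred at the point of view.*

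2. *Let $\zeta_0$ be a zero of $f$ and $t\to-\infty$, or a pole and $t\to+\infty$. In the coordinates $x'$ defined by $x=(t,\zeta_0)+\lambda(t)x'$, where*
$$
\lambda(t)^2=J^{-1}(2|t|)^k\,e^{-2v|t|}, \tag{5}
$$
*it converges to a straight string. The cross-section is the charge one instanton of unit size centred at the origin.*

3. *Viewed from points whose distance from $\Sigma$ tends to infinity, it converges to the vacuum.*

## 2. Constructing the Solutions

The constants $C$ and $M$ depend only on the data and the vacuum, and may change from line to line. We write $[x]=2+|x|$.

### 2.1 Comparing Metrics

Let $d_+(H,H')$ be the logarithm of the largest eigenvalue of $H'^{-1}H$. Let $d(H,H')$ be the larger of $d_+(H,H')$ and $d_+(H',H)$. This is the least number with $e^{-d}H'\le H\le e^dH'$, so it obeys the triangle inequality. The following is a version of a standard inequality [12].

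**Lemma 1.** *Both $d_+$ and $d$ satisfy $\Delta d\ge-|K(H)|-|K(H')|$ as distributions.*

**Proof.** For a non-vanishing holomorphic section $s$ on $\mathbb C^3$, differentiation gives

$$
\Delta\log|s|_H^2=\frac{s^\dagger HK(H)s}{|s|_H^2}+4\sum_{j=\tau,z,w}\frac{|(\nabla_js)^\perp|_H^2}{|s|_H^2}. \tag{6}
$$

Here $\nabla_j=\partial_j+H^{-1}\partial_jH$, and $\perp$ denotes the part orthogonal to $s$.

At a given point, extend a top eigenvector of $H'^{-1}H$ to a holomorphic section whose $H'$-covariant derivative vanishes there. Then $\log|s|_H^2-\log|s|_{H'}^2$ touches $d_+$ from below, and by (6) it obeys the inequality at that point. The maximum principle gives the distributional inequality for $d_+$. Taking a maximum gives it for $d$. $\square$

We also use two published results.

**(A) The Dirichlet problem [12].** For a holomorphic bundle on a compact Kähler manifold with non-empty boundary, every smooth boundary metric extends uniquely to a smooth metric with zero mean curvature. We apply this to $S^1\times B_R$, with $x^6$ periodic. By uniqueness the solution is independent of $x^6$. Since $\log\det H$ is harmonic, unit determinant is preserved.

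**(B) The interior estimate [15; 16, Theorem C.1].** Suppose that on a ball $K(H)=0$, the curvature of $H'$ is bounded with all its covariant derivatives, and $d(H,H')$ is bounded. Then every covariant derivative of $\log(H'^{-1}H)$ is bounded on a smaller ball, in terms of these bounds. By interpolation, if $d(H,H')\to0$ uniformly then the two sets of fields differ by $o(1)$ in $C^\infty$, after a gauge transformation.

### 2.2 The Abelian Solution

Let $\mathcal C=\{\prod_aq_a=0\}$. It contains all zeros of the $s_a^\pm$. For $t>0$ let $U_a$ be the Poisson extension of $\log|q_a|$, that is, its convolution with the probability density proportional to $t(t^2+|\zeta|^2)^{-5/2}$. Extend $U_a$ evenly in $t$ and define

$$
u_a^\pm=\log|q_a|\pm\Big(\mathrm{sgn}(t)\,(U_a-\log|q_a|)-2m_at\Big).
$$

By Schwarz reflection these functions are harmonic wherever $\zeta\notin\mathcal C$. For $\pm t>0$ we have $u_a^\pm=U_a\mp2m_at$, which is harmonic across $\mathcal C$ as well.

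The polynomials $R^{-n_a}q_a(R\zeta)$ converge to the top degree part of $q_a$. The logarithms of their moduli therefore converge in $L^1_{\rm loc}$. By scaling, their absolute averages over $|\zeta|\le r$ are at most $C\log(2+r)$, uniformly for $R,r\ge1$. So the Poisson extensions converge too, both in $L^1_{\rm loc}(\mathbb R^5)$ and locally uniformly for $t\ne0$. The extension of $\log|\ell_{aj}|$ is $\log(r_{aj}+|t|)$. We conclude that

$$
\mathrm{av}_{B_R}|u_a^\pm-b_a^\pm|\to0,\qquad U_a(t,\zeta_0)=\log|c_a|+n_a\log2|t|+o(1), \tag{7}
$$

where the second limit is for fixed $\zeta_0$ and $|t|\to\infty$.

We also need rough pointwise bounds. Clearly $U_a\le C\log[x]$. Subharmonicity gives $U_a\ge\log|q_a|$. Jensen's formula on the complex lines through $\zeta$ gives $U_a\ge\log|c_a|+n_a\log2|t|$. Finally, factoring $q_a$ along lines of a fixed non-asymptotic direction shows that $|q_a|\ge1/C$ when $\mathrm{dist}(\zeta,\mathcal C)\ge1$. Thus

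$$
|U_a|\le C\log[x]\qquad\text{if }|t|\ge1\ \text{ or }\ \mathrm{dist}(\zeta,\mathcal C)\ge1. \tag{8}
$$

Off $\mathcal C$ the flags are transverse. With $V_0^-=V_N^+=\mathbb C^N$, there is then a unique unimodular frame $e_a\in V_a^+\cap V_{a-1}^-$ such that

$$
s_a^+=e_1\wedge\dots\wedge e_a,\qquad s_a^-=q_a\,e_{a+1}\wedge\dots\wedge e_N .
$$

Its entries are polynomials divided by powers of $\prod_aq_a$. Define $H_0$ by declaring this frame orthogonal, with

$$
|e_a|_{H_0}^2=e^{h_a},\qquad h_a=u_a^+-u_{a-1}^+,\qquad u_0^+=u_N^+=0 .
$$

Then $K(H_0)=0$ off $\mathcal C$, and $|s_a^\pm|_{H_0}^2=e^{u_a^\pm}$.

**Lemma 2.** *If $\log|s_a^\pm|_H^2\le u_a^\pm+\epsilon$ for all $a$ and both signs, at a point off $\mathcal C$ and with $\epsilon\ge0$, then $d(H,H_0)\le C(\epsilon+\sqrt\epsilon)$ there.*

**Proof.** Let $G$ be the matrix of $H$ in the frame $e^{-h_a/2}e_a$. Its leading and trailing principal minors are at most $e^\epsilon$, and $\det G=1$. The Hadamard–Fischer inequality gives

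$$
G_{aa}\det G\le\det G_{[1,a]}\,\det G_{[a,N]}\le e^{2\epsilon}.
$$

So the eigenvalues $e^{\sigma_i}$ of $G$ satisfy $\sum\sigma_i=0$ and $\sum(e^{\sigma_i}-1-\sigma_i)\le N(e^{2\epsilon}-1)$. This bounds $|\sigma_i|$ by $C\sqrt\epsilon$ when $\epsilon\le1$, and by $C\epsilon$ otherwise. $\square$

By (7) and Lemma 2, the boundary condition (3) implies

$$
\mathrm{av}_{B_R}\,d(H,H_0)\to0. \tag{9}
$$

The distance between two solutions obeying (3) is then a non-negative subharmonic function whose averages tend to zero. It must vanish. This proves uniqueness.

### 2.3 Four Models

The metric $H_0$ is singular on all of $\mathbb R\times\mathcal C$. At large $|t|$, and away from the strings, we can remove this singularity at exponentially small cost.

By the Nullstellensatz, the ideal generated by the components of each $s_a^\pm$ contains a non-zero polynomial in $z$ alone, and one in $w$ alone. Hence there is an $R_0$ such that $|s_a^\pm|\ge C^{-1}|\zeta|^{-M}$ for $|\zeta|\ge R_0$.

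On this region let $\tilde e_a$ be the unimodular frame, orthogonal in the standard metric, with $s_a^+=\tilde e_1\wedge\dots\wedge\tilde e_a$. Up to sign, $\tilde e_a$ is the contraction of $s_a^+$ with $\overline{s_{a-1}^+}/|s_{a-1}^+|^2$, where $s_0^+=1$ and $s_N^+$ is the volume form. So the frame, its inverse and their derivatives grow at most polynomially.

For $t>0$ define $H_+$ by declaring $\tilde e_a$ orthogonal, with squared length $e^{h_a}$. This metric is smooth across $\mathcal C$. By (8), $h_a=2\phi_at+O(\log[x])$ for $t\ge1$.

Off $\mathcal C$, the frames $e_a$ and $\tilde e_a$ differ by a unipotent triangular matrix. It follows that $\bar\partial\tilde e_a$ is a combination of the $\tilde e_b$ with $b<a$, and by continuity this holds on $\mathcal C$ too. On passing to orthonormal frames, the $(b,a)$ entry of each triangular matrix is multiplied by

$$
e^{(h_b-h_a)/2}\le e^{-\mu t}[x]^M,\qquad \mu=\min_a\mu_a .
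$$

Thus, for $t\ge2$, the fields of $H_+$ are those of the abelian solution $\mathrm{diag}(e^{h_a})$ plus terms of size $e^{-\mu t}[x]^M$. The same is true of their derivatives, by (8) and the harmonicity of $U_a$. Likewise $d(H_+,H_0)\le Ce^{-\mu t}[x]^M$ where $\mathrm{dist}(\zeta,\mathcal C)\ge1$.

Define $H_-$ for $t<0$ in the same way from the other flag. Put $T(\zeta)=T_0\log(2+|\zeta|^2)$ with $T_0$ large. For $\pm t\ge T$ and $|\zeta|\ge R_0$ we then have

$$
|K(H_\pm)|\le C[x]^{-6},\qquad d(H_\pm,H_0)\le C[x]^{-6}\ \text{ if }\mathrm{dist}(\zeta,\mathcal C)\ge1. \tag{10}
$$

Our fourth model is simply $H_c=1$. We use it in the cores of all the solitons.

Choose cutoff functions with values in $[0,1]$ and bounded first and second derivatives:

- $\alpha(\zeta)$ is $0$ for $|\zeta|\le R_0$ and $1$ for $|\zeta|\ge R_0+1$.
- $\beta(\zeta)$ is $0$ for $\mathrm{dist}(\zeta,\mathcal C)\le1$ and $1$ for $\mathrm{dist}(\zeta,\mathcal C)\ge3$.
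- $\theta(t)$ is $0$ for $t\le0$ and $1$ for $t\ge1$.

They give the partition of unity

$$
\chi_\pm=\alpha\,\theta(\pm t-T),\qquad \chi_0=\beta(\alpha-\chi_+-\chi_-),\qquad \chi_c=1-\chi_0-\chi_+-\chi_- .
$$

On the support of $\chi_i$, the bounds above give

$$
d(H_i,1)\le C(|t|+\log[x]). \tag{11}
$$

Let $\eta(x)$ be the largest distance between two models whose cutoffs both have $x$ in their support. Set $E=\eta+\sum_i\chi_i|K(H_i)|$.

**Lemma 3.** *For $R\ge2$, $\ \int_{B_R}E\le CR^2\log^2R$.*

**Proof.** By (10), the terms involving $K$ have finite integral, and so does $\eta$ outside the support of $\chi_c$. That support lies in the union of two sets.

The first is the cylinder $|\zeta|\le R_0+1$. Within $B_R$ it has volume $O(R)$, and $\eta\le CR$ there by (11).

The second is the set $\mathrm{dist}(\zeta,\mathcal C)\le3$, $|t|\le T+1$, where $\eta\le C\log R$. The algebraic curve $\mathcal C$ has area $O(R^2)$ in a ball of radius $R$, and area at least $\pi$ in every unit ball centred on it. So its neighbourhood in $\mathbb C^2$ has volume $O(R^2)$, and the second set has volume $O(R^2\log R)$. $\square$

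The Green's function of $\mathbb R^5$ decays as $R^{-3}$, so this error is small enough.

### 2.4 Existence

Let $\hat H$ be $\sum_i\chi_iH_i$, rescaled to unit determinant. It is smooth, and $d(\hat H,H_i)\le2\eta$ on the support of $\chi_i$. Use (A) to solve $K(H_R)=0$ on $B_R$ with boundary value $\hat H$. Now patch the distances:

$$
d_i=d(H_R,H_i),\qquad D=\sum_i\chi_id_i .
$$

The function $D$ is Lipschitz, and as distributions

$$
\Delta D=\sum_i\chi_i\Delta d_i+2\nabla\cdot\sum_id_i\nabla\chi_i-\sum_id_i\Delta\chi_i .
$$

The $d_i$ that occur at any one point differ by at most $\eta$. Since $\sum\nabla\chi_i=0$ and $\sum\Delta\chi_i=0$, the last two sums are bounded by $C\eta$. With Lemma 1 this gives

$$
\Delta D\ge\nabla\cdot Y-CE,\qquad |Y|\le CE,
$$

where $C$ does not depend on $R$.

Fix $2\le r<R$ and put $\psi=(r^2+|x|^2)^{-3/2}$. Then $-\Delta\psi=15r^2(r^2+|x|^2)^{-7/2}$ and $|\nabla\psi|\le3\psi$. Test the inequality against $\psi-\psi|_{\partial B_R}$. Since $D\le2\eta$ on the boundary,

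$$
\int_{B_R}(-\Delta\psi)D\le\frac6{R^4}\int_{\partial B_R}\eta+C\int_{\mathbb R^5}\psi E .
$$

The left-hand side is at least $C^{-1}\mathrm{av}_{B_r}D$. By Lemma 3 and a sum over dyadic shells, the last term is at most $Cr^{-1}\log^2r$. Lemma 3 also provides a sequence $R\to\infty$ along which the boundary term tends to zero.

Along this sequence the subharmonic functions $d(H_R,1)$ are bounded in $L^1_{\rm loc}$, and hence locally uniformly bounded. By (B), a subsequence of the $H_R$ converges smoothly to a solution $H$ of (2) on $\mathbb R^5$. Since $d(H_R,\hat H)\le D+2\eta$,

$$
\mathrm{av}_{B_r}\,d(H,\hat H)\le C\,\frac{\log^2r}{r}. \tag{12}
$$

By (12), it remains only to check (3) for $\hat H$. Let $\mathcal N$ be the set where $|\zeta|\le R_0+1$ or $\mathrm{dist}(\zeta,\mathcal C)\le3$. Outside $\mathcal N$ we have $d(\hat H,H_0)\le C[x]^{-6}$, so (7) applies.

The set $\mathcal N\cap B_R$ has volume $O(R^3)$. On it, by (11), the integrand in (3) is at most

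$$
CR+\big|\log|s_a^\pm|^2\big|+\sum_j\Big|\log\frac{r_{aj}\pm t}R\Big|,
$$

with the standard norm in the second term. The first two terms integrate to $O(R^4)$. The third integrates to $o(R^5)$, since after rescaling it is a fixed integrable function on a set whose measure tends to zero. This proves existence.

### 2.5 The Higgs Field

Fix $\delta>0$ and write $H^\delta(t,\zeta)=H(t+\delta,\zeta)$. By Lemma 1, applied on $\Lambda^a\mathbb C^N$, the function

$$
\max\{d_+(\Lambda^aH,\Lambda^aH^\delta)-2m_a\delta,\ 0\}
$$

is subharmonic. With $H_0$ in place of $H$ its averages tend to zero. This follows from (7) and the continuity of translations in $L^1_{\rm loc}$. By (9) the same holds for $H$, so the function vanishes.

Letting $\delta\to0$ gives $\partial_t\log|s|_H^2\ge-2m_a$ for every non-zero $s\in\Lambda^a\mathbb C^N$. This is the eigenvalue bound in Theorem 1.

For (4), put $p_a=\log|s_a^+|_H^2+2m_at$ and $y_a=\frac12\partial_tp_a$, with $y_0=y_N=0$. The $p_a$ are subharmonic and the $y_a$ are bounded. In an $H$-orthonormal frame adapted to the flag $V^+$,

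$$
\mathrm{Tr}\,\phi^2=\sum_a(\phi_a+y_a-y_{a-1})^2+2\sum_{b<c}|\phi_{cb}|^2,\qquad 4\sum_{b\le a<c}|\phi_{cb}|^2\le\Delta p_a .
$$

The inequality is the $j=\tau$ term of (6).

By (3), the functions $p_a(Rx)-n_a\log R$ converge in $L^1_{\rm loc}$. When subharmonic functions converge in this sense, their Laplacians have locally bounded mass and their gradients converge in $L^1_{\rm loc}$ [17, §3.2]. The first fact gives $R|\phi_{cb}|^2(Rx)\to0$ in $L^1_{\rm loc}$. The second gives

$$
2Ry_a(Rx)\to\sum_j\frac1{r_{aj}} .
$$

As the $y_a(Rx)$ are bounded and tend to zero in measure, also $Ry_a(Rx)^2\to0$ in $L^1_{\rm loc}$. Therefore

$$
R\Big(\sum_a\phi_a^2-\mathrm{Tr}\,\phi^2(Rx)\Big)\longrightarrow\sum_{a,j}\frac{\mu_a}{r_{aj}}\qquad\text{in }L^1_{\rm loc}.
$$

The Bianchi identity and (1) imply $\mathcal D^2\phi=0$, so $\Delta\mathrm{Tr}\,\phi^2=2\,\mathrm{Tr}(\mathcal D_i\phi)^2$. Applying $-\Delta$, we see that the positive measures $2R^3\,\mathrm{Tr}(\mathcal D_i\phi)^2(Rx)$ converge to the area measures of the planes $r_{aj}=0$, weighted by $4\pi\mu_a$. Evaluating on the unit ball gives (4). Theorem 1 is proved. $\square$

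## 3. What Became of the BIon

We now return to the $SU(2)$ data of Section 1.3 and look inside the cores. Take points $x_n$ with $R=|x_n|\to\infty$. It suffices to argue along subsequences, so assume $x_n/R\to(\omega_t,\omega_\zeta)$. Let $\mathcal B$ be the ball of radius $\epsilon R$ about $x_n$, with $\epsilon$ small and fixed.

In each case we exhibit a model $H'$ on $\mathcal B$ with $\mathrm{av}_{\mathcal B}\,d(H,H')\to0$. Lemma 1 and the mean value inequality give

$$
d(H,H')(x)\le C\,\mathrm{av}_{\mathcal B}\,d(H,H')+C\int_{\mathcal B}\frac{|K(H')|(\xi)}{|x-\xi|^3}\,d^5\xi \tag{13}
$$

for $|x-x_n|\le\epsilon R/2$. Once the integral is shown to be small, (B) does the rest.

Two observations will compute $K(H')$. First, let $H_*$ be a Hermitian Yang–Mills metric on $\mathbb C^2$ with curvature $\mathcal F$, and let $y$ be a holomorphic map from a region of $\mathbb C^3$ to $\mathbb C^2$. By the chain rule, $K(H_*\circ y)$ is a contraction of $\mathcal F$ with the $2\times2$ matrix $dy\,dy^\dagger$. Multiples of the identity drop out, so

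$$
|K(H_*\circ y)|\le C\,|\mathcal F(y)|\,\big|(dy\,dy^\dagger)_{\rm traceless}\big| . \tag{14}
$$

Second, $K(H')$ at a point depends only on $H'$, $\nabla H'$ and $\Delta H'$ there. A harmonic function appearing in $H'$ may therefore be replaced by its first order Taylor polynomial at that point. This polynomial is the real part of a holomorphic function on $\mathbb C^3$.

### 3.1 The String

Suppose $\omega_t>0$; the other sign is symmetric. The unit instanton is the cohomology of the ADHM monad with maps $(y_1,y_2,1,0)^T$ and $(-y_2,y_1,0,1)$ [18]. Taking representatives with vanishing third component gives the metric

$$
H_{\rm inst}(y)=\nu-(1+\nu^{-1})\,yy^\dagger,\qquad \nu=1+|y|^2 .
$$

Its eigenvalues are $\nu^{-1}$ along $y$ and $\nu$ orthogonal to $y$. Its curvature has size $O(\nu^{-2})$. Our model is

$$
H'=H_{\rm inst}(s^+/\rho),\qquad \rho^2=e^{U-2vt}.
$$

On $\mathcal B$, the function $\log\rho$ is harmonic with bounded gradient, and $\rho\le e^{-cR}$ for some $c>0$.

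For $|\zeta|\ge R_0+1$ we have $\hat H=H_+$ on $\mathcal B$. Comparing eigenvalues, $d(H',H_+)=\log(1+\rho^2/|s^+|^2)$, which is exponentially small. The remaining cylinder has volume $O(R)$, and $d(H',\hat H)\le CR$ on it. So (12) gives $\mathrm{av}_{\mathcal B}\,d(H,H')\to0$.

At any chosen point replace $\log\rho$ by its Taylor polynomial $\mathrm{Re}\,h$. Since $H_{\rm inst}$ does not depend on the phase of $y$, we may apply (14) with $y=e^{-h}s^+$. The result is

$$
|K(H')|\le C\rho^2\,\frac{|(ds^+\,ds^{+\dagger})_{\rm traceless}|+|s^+||ds^+|+|s^+|^2}{(\rho^2+|s^+|^2)^2}.
$$

Let $\zeta_0$ be a zero of $s^+$. A constant $SL(2,\mathbb C)$ change of frame makes $ds^+(\zeta_0)$ a multiple of the identity, of modulus $\sqrt J$. By uniqueness we may assume that this was done from the start. The numerator then vanishes at $\zeta_0$. With $\delta$ the distance from $\zeta$ to the nearest zero,

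$$
|K(H')|\le\begin{cases}C\rho^{1/2}\delta^{-3/2}&\text{near }\zeta_0,\\ C\rho\,\delta^{-3}&\text{near the other zeros},\\ C\rho^2R^M&\text{elsewhere}.\end{cases}
$$

Integrating the kernel in (13) over $t$ leaves the inverse square kernel on $\mathbb R^4$. Against this kernel $\delta^{-3/2}$ has a locally bounded potential, while $\delta^{-3}$ is locally integrable. The integral in (13) is therefore exponentially small, uniformly away from the other strings. In particular, $d(H,H')\to0$ uniformly on a fixed neighbourhood of $(t,\zeta_0)$, including the core.

By (7), $\rho(t,\zeta_0)^2/(J\lambda(t)^2)\to1$. In the rescaled coordinates, $s^+/\rho$ thus converges smoothly to $\zeta'$ times a phase. Applying (B) at this scale proves part 2.

Now suppose instead that $\mathrm{dist}(x_n,\Sigma)\to\infty$. The spikes of $\Sigma$ approach the strings, so either $|\zeta_n|\to\infty$ or $s^+$ has no zeros. In the latter case $H_+$ and its estimates extend to all $\zeta$. In both cases $d(H,H_+)\to0$ near $x_n$. The fields of $H_+$ tend to the vacuum, since (8) and harmonicity make all derivatives of $U$ tend to zero. This proves part 3 when $\omega_t\ne0$.

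### 3.2 The Membrane

Suppose that $\omega_t=0$ and $\ell_1(\omega_\zeta)=0$. Equation (2) is invariant under $U(2)$, so we may take $\ell_1=w$. The other $\ell_j$ have size comparable to $R$ on $\mathcal B$.

This end of $\mathcal C$ is a graph $w=\gamma(z)$, with $\gamma$ holomorphic at infinity. On $\mathcal B$ we have $q=(w-\gamma)\tilde q$, where $\tilde q/\prod_{j\ge2}\ell_j\to1$ uniformly. We regard $f$ as a function of $z$, meromorphic at infinity.

We need the Prasad–Sommerfield monopole [19] as a metric $H_{\rm mono}(t,w)$. With $r^2=t^2+|w|^2$, it is specified by the Gram matrix of the vectors $(1,0)$ and $(1,w)$:

$$
\begin{pmatrix}e^{-2vt}(r\coth2vr+t)&r/\sinh2vr\\ r/\sinh2vr&e^{2vt}(r\coth2vr-t)\end{pmatrix}. \tag{15}
$$

This is the form found in [20], in a different constant basis. It also follows by evaluating the zero modes of the Nahm construction at the two ends of their interval. The determinant is $|w|^2$. The entries are smooth functions of $t$ and $|w|^2$ which agree at $w=0$, so $H_{\rm mono}$ is smooth and unimodular. Its curvature is $O((1+r)^{-2})$.

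On $\mathcal B$ choose $g_+=(\tilde q/f)^{1/2}$ and $g_-=fg_+$. Then

$$
\varepsilon_1=\frac{s^+}{g_+},\qquad \varepsilon_2=\frac1{w-\gamma}\Big(\frac{s^-}{g_-}-\frac{s^+}{g_+}\Big)
$$

is a holomorphic unimodular frame. In this frame define $H'=H_{\rm mono}(t',w')$, where

$$
t'=t-X,\qquad w'=w-\gamma(z),\qquad 2vX=\log|f(z)|+\sum_{j\ge2}\operatorname{arcsinh}\frac t{|\ell_j|}.
$$

The sum accounts for the long-range fields of the other ends. Its terms equal $\log(r_j+t)-\log|\ell_j|$, so $X$ is harmonic. We have $X=O(\log R)$, and all derivatives of $X$ and $\gamma$ are $O(1/R)$.

Write $r'^2=t'^2+|w'|^2$. Since $s^+=g_+\varepsilon_1$ and $s^-=g_-(\varepsilon_1+w'\varepsilon_2)$, equation (15) gives

$$
\log|s^\pm|_{H'}^2-b^\pm=\log\frac{r'\coth2vr'\pm t'}{r_1\pm t}+o(1)\le\log\Big(1+\frac{C\log R}{r_1\pm t}\Big)+o(1).
$$

The average of the right-hand side tends to zero, by rescaling and dominated convergence. Lemma 2, together with (7) and (9), then gives $\mathrm{av}_{\mathcal B}\,d(H,H')\to0$.

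Next replace $t'$ by its Taylor polynomial $\mathrm{Re}\,h$, and apply (14) with $y=(h,w')$. Since $dy\,dy^\dagger=1+O(1/R)$,

$$
|K(H')|\le\frac C{R\,(1+r')^2}.
$$

The coordinates $(t',w',z)$ are uniformly bi-Lipschitz on $\mathcal B$. Integrating the kernel in (13) over $z$ leaves the Coulomb kernel on $\mathbb R^3$, and so the integral is $O(R^{-1}\log R)$. Hence $d(H,H')\to0$ uniformly near $x_n$.

The fields of $H'$ are those of the monopole pulled back by $(t',w')$, plus terms of the form $\phi_{\rm mono}\nabla X$. By (B), the fields of $H$ near $x_n$ are therefore asymptotic to those of the monopole near the point $(t',w')(x_n)$.

If $x_n\in\Sigma$ and $\zeta_n\to\infty$, then $t_n=O(\log R)$, so we are indeed in the present case. Moreover $w'(x_n)=0$ and $t'(x_n)=O(R^{-1}\log R)$. This proves part 1. If instead $\mathrm{dist}(x_n,\Sigma)\to\infty$, then $r'(x_n)\to\infty$ and we obtain the vacuum.

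### 3.3 Everywhere Else

Finally, suppose that $\omega_t=0$ and no $\ell_j$ vanishes at $\omega_\zeta$. Then $H_0$ is an exact solution on $\mathcal B$, and (9) and (13) give $d(H,H_0)\to0$ near $x_n$. The harmonic function $u^++2vt$ is $O(\log R)$ on $\mathcal B$, so its derivatives tend to zero near $x_n$. The limit is again the vacuum. This completes the proof of Theorem 2. $\square$

## 4. Applications

### 4.1 A String Ending on a D-Brane

The configuration sought in [1,4] has the data

$$
s^+=\begin{pmatrix}1\\0\end{pmatrix},\qquad s^-=\begin{pmatrix}z/z_0\\w\end{pmatrix},
$$

so that $q=w$ and $f=z/z_0$. Theorem 1 gives a solution of (1) which is smooth everywhere, including at the junction.

By Theorem 2, at large $|z|$ the monopole sits at $t=M_W^{-1}\log|z/z_0|+o(1)$. In the rational map description, its phase $\chi$ is the argument of $f$. Its asymptotic position $X^1$ and its phase therefore combine into

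$$
X^1+\frac{i\chi}{M_W}=\frac1{M_W}\log\frac z{z_0}.
$$

For $z_0=1/M_W$ this is the spike written in [1], with $M_W$ in place of the parameter called $v$ there.

Far down the spike, the worldvolume picture suggests a tube of radius $r_{\rm BIon}=|z_0|e^{-M_W|t|}$. What the bulk solution contains there is one instanton, of size

$$
\lambda=\sqrt{2|t|\,r_{\rm BIon}}\,.
$$

The string is thus exponentially thicker than the BIon would suggest, although it still shrinks. The field strength at its centre grows as $\lambda^{-2}$, while the eigenvalues of the Higgs field stay in $[-v,v]$.

### 4.2 Many Strings

Keep $q=w$ and take $f=\kappa\prod_i(z-a_i)/\prod_j(z-b_j)$, with $\kappa\neq0$ and all points distinct. We obtain strings at arbitrary positions on both sides of one membrane. By (5), the string at $a_i$ has

$$
\lambda_i^2=\frac{2|t|\,e^{-M_W|t|}}{|\kappa|}\,\frac{\prod_j|a_i-b_j|}{\prod_{l\ne i}|a_i-a_l|}.
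$$

However far we follow one string, its thickness depends on where all the others are attached.

## References

[1] D. Tong, *TASI lectures on solitons*, hep-th/0509216.

[2] C. Callan and J. Maldacena, *Brane dynamics from the Born–Infeld action*, hep-th/9708147.

[3] G. Gibbons, *Born–Infeld particles and Dirichlet p-branes*, hep-th/9709027.

[4] P. Townsend, *Field theory supertubes*, hep-th/0411206.

[5] J. Gauntlett, R. Portugues, D. Tong and P. Townsend, *D-brane solitons in supersymmetric sigma-models*, hep-th/0008221.

[6] M. Nitta, *Knotted instantons from annihilations of monopole-instanton complex*, arXiv:1206.5551.

[7] Y. Li, *A note on singular Hermitian Yang–Mills connections*, arXiv:1906.10565; *Bubbling phenomenon for Hermitian Yang–Mills connections*, arXiv:1910.11732.

[8] M. Badran, *Nonabelian Higgs fields from minimal submanifolds*, arXiv:2610.35837.

[9] S. Donaldson, *Nahm's equations and the classification of monopoles*, Commun. Math. Phys. 96 (1984) 387.

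[10] J. Hurtubise, *The classification of monopoles for the classical groups*, Commun. Math. Phys. 120 (1989) 613.

[11] S. Jarvis, *Construction of Euclidean monopoles*, Proc. London Math. Soc. 77 (1998) 193.

[12] S. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. 8 (1992) 89.

[13] L. Ni and H. Ren, *Hermitian–Einstein metrics for vector bundles on complete Kähler manifolds*, Trans. Amer. Math. Soc. 353 (2001) 441.

[14] C. S. Seshadri, *Triviality of vector bundles over the affine space $K^2$*, Proc. Nat. Acad. Sci. USA 44 (1958) 456.

[15] S. Bando and Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in *Geometry and Analysis on Complex Manifolds*, World Scientific (1994).

[16] A. Jacob and T. Walpuski, *Hermitian Yang–Mills metrics on reflexive sheaves over asymptotically cylindrical Kähler manifolds*, arXiv:1603.07702.

[17] L. Hörmander, *Notions of Convexity*, Birkhäuser (1994).

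[18] M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978) 185.

[19] M. Prasad and C. Sommerfield, *Exact classical solution for the 't Hooft monopole and the Julia–Zee dyon*, Phys. Rev. Lett. 35 (1975) 760.

[20] P. Forgács, Z. Horváth and L. Palla, *Generating the Bogomolny–Prasad–Sommerfield one-monopole solution by a Bäcklund transformation*, Phys. Rev. Lett. 45 (1980) 505.
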